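\documentclass[12pt,english]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Malle conjecture without the self-twisted cover]{On the Malle conjecture without the self-twisted cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D\`ebes proved that a non trivial regular Galois group $G$ over $\Qq$ has at least $y^{(1-1/|G|)/\delta}$ realizations over $\Qq$ of discriminant at most $y$, even when the Frobenius is prescribed at all large primes up to $\log(y)/\delta$. Here $\delta$ is any number above a certain invariant $\delta(G)$ and $y$ is large. We give a short proof of this theorem, with the same exponent and the same range of primes. The self-twisted cover and the Heath-Brown--Walkowiak bound for integral points are both replaced by one determinant estimate, which we derive from the maximum principle.
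\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

For a finite group $G$, let $N(G,y)$ be the number of Galois extensions $E/\Qq$ in $\overline\Qq$ with group $G$ and discriminant $|d_E|\leq y$. This number is expected to grow as a power of $y$ (\S\ref{ssec:malle}). A lower bound of this kind can be obtained by specializing an extension of $\Qq(T)$ (\S\ref{ssec:approach}). Our subject is the theorem of D\`ebes \cite{Deb} which does so (\S\ref{ssec:statement}) while imposing a growing number of local conditions (\S\ref{ssec:local}). What is new here is the proof, which is compared with the original one in \S\ref{ssec:role}.

\subsection{The Malle conjecture}\label{ssec:malle}
Let $\ell$ be the least prime factor of $|G|$ and $a(G)=(|G|(1-1/\ell))^{-1}$. Malle \cite{Mal} conjectured that, for all $\varepsilon>0$,
$$y^{a(G)}\ll N(G,y)\ll y^{a(G)+\varepsilon}\qquad (y\to\infty).$$
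This is known for nilpotent groups \cite{KM}. Any positive lower bound solves the inverse Galois problem for $G$, so it is natural to start from a group that already comes with a realization.

\subsection{The specialization approach}\label{ssec:approach}
A {\it regular realization} of $G$ is a Galois extension $F/\Qq(T)$ of group $G$ in which $\Qq$ is algebraically closed. If there is one, $G$ is called a {\it regular Galois group} over $\Qq$. Giving integer values $t$ to $T$ then yields many number fields $F_t$ of group $G$, and the difficulty is to control how often the same field comes back.

D\`ebes does this by counting integral points on twists of the curve attached to $F$. Motte \cite{Mot} carried his method over to number fields. Pierce, Turnage-Butterbaugh and Wood \cite{PTW} proved an analogous lower bound, stated without local conditions, for extensions that need not be Galois. How often a given field occurs had been studied earlier, under additional hypotheses, by Zannier \cite{Zan} and by Corvaja and Zannier \cite{CZ}.

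\subsection{Statement of the main result}\label{ssec:statement}
We use the terminology of \cite{Deb}. A {\it Frobenius data} $\mathcal F=(\mathcal F_p)_{p\in S}$ on a finite set $S$ of primes assigns to each $p\in S$ a non-empty subset $\mathcal F_p$ of $G$, stable under conjugation. Among the extensions counted by $N(G,y)$, let $N(G,y,\mathcal F)$ count those in which each $p\in S$ is unramified and has its Frobenius in $\mathcal F_p$.

Consider all $P\in\Qq[T,Y]$, monic in $Y$, for which $\Qq(T)[Y]/\langle P\rangle$ is a regular realization of $G$. Their discriminants with respect to $Y$ are polynomials in $T$, and $\delta(G)$ denotes the least of their degrees.

\begin{theorem}[{\cite[theorem 1.1]{Deb}}]\label{thm:main}
To each non trivial regular Galois group $G$ over $\Qq$ one can attach a number $p_0(G)$ and a regular realization $F/\Qq(T)$ so that the following holds. If $\delta>\delta(G)$ and $y$ is large enough in terms of $G$ and $\delta$, then
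$$N(G,y,\mathcal F)\geq y^{(1-1/|G|)/\delta}$$
for all Frobenius data $\mathcal F$ on the set of primes $p_0(G)<p\leq \log(y)/\delta$. The inequality remains true if only specializations of $F/\Qq(T)$ are counted.
\end{theorem}

\subsection{On the local conditions}\label{ssec:local}
A ramification argument of Dvornicich and Zannier \cite{DZ}, refined by Bilu and Luca \cite{BL}, shows that the integers $t\in[1,B]$ give $\gg B/\log B$ distinct fields $F_t$. This does not suffice for theorem \ref{thm:main}. The local conditions are congruences on $t$ whose modulus is nearly as large as $B$, and the proportion of integers that satisfy them can be far below $1/\log B$. As in \cite{Deb}, we therefore bound the number of occurrences of {\it each} field.

\subsection{Role of the determinant}\label{ssec:role}
In \cite{Deb} this bound is reached in three stages. The twisting lemma turns the equality of two specializations into the existence of an integral point on a twisted curve. The self-twisted cover is then built and specialized in order to bound the heights of equations for these curves. Finally the points are counted by sharpening a theorem of Walkowiak \cite{Wal}, itself based on work of Heath-Brown \cite{HB}.

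We use none of these stages and work throughout with one equation $P(T,Y)=0$ for $F$. Suppose that $P(t,Y)$ has a root $\alpha_t$ in a field $E$ for many nearby integers $t$. After sorting them into boundedly many classes, each embedding of $E$ puts all the points $(t,\alpha_t)$ of a class on a single analytic branch of the curve. A determinant formed with the numbers $t^i\alpha_t^j$ is then an algebraic integer {\it all of whose conjugates are small}, and so it vanishes. Nothing is used about $E$ except its degree, which is why there is no height to control.

The passage from vanishing determinants to B\'ezout's theorem is the method of Bombieri and Pila \cite{BP}, and the analytic lemma is the one used by Laurent for interpolation determinants \cite{Lau}. The method has been run over number fields before, with constants depending on the field \cite{Mot}, \cite{Vig} or, for transcendental curves, only on its degree \cite{Pil}. No result from these papers is assumed. The rest of our argument (Frobenius conditions, Jordan's lemma, discriminant bound) follows the plan of \cite{DG} and \cite{Deb}, in a form that does not involve fundamental groups or good reduction of covers. Apart from basic algebra and function theory, we quote only the prime number theorem and the theorems of Ostrowski and Weil recalled in \S\ref{sssec:local}.

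\medskip
Theorem \ref{thm:main} is reduced in \S\ref{sec:spec} to an explicit statement, theorem \ref{thm:spec}. The determinant argument occupies \S\ref{sec:det}, and theorem \ref{thm:spec} is proved in \S\ref{sec:proof}.

\section{The specialization version of the theorem}\label{sec:spec}

\subsection{Basics}\label{ssec:basics}
Let $F/\Qq(T)$ be a regular realization of a group $G$ of order $n\geq2$. Write $F=\Qq(T,z)$, where the minimal polynomial $P(T,Y)$ of $z$ lies in $\Zz[T,Y]$. Such a $P$ is called an {\it integral affine model} of $F/\Qq(T)$. By regularity it is irreducible in $\Cc[T,Y]$. Let $D$ be its total degree, $\Delta\in\Zz[T]$ its discriminant with respect to $Y$, and $\delta_P=\deg\Delta$.

If $w\in F$ is integral over $\Zz[T]$, then $\Delta w\in\Zz[T,z]$, by Cramer's rule applied to the trace form. Hence $G$ acts on the ring
$$A=\Zz[T,1/\Delta,z]\simeq\Zz[T,1/\Delta][Y]/\langle P\rangle,$$
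and $P(T,Y)=\prod_{g\in G}(Y-gz)$ in $A[Y]$.

Let $a$ be an element of an algebraically closed field $\Omega$ with $\Delta(a)\neq0$. A {\it point above $a$} is a ring homomorphism $\xi:A\to\Omega$ with $\xi(T)=a$. Through $\xi\mapsto\xi(z)$, these points correspond to the $n$ distinct roots of $P(a,Y)$. Given one point $\xi$, the factorization of $P$ shows that these roots are the $\xi(gz)$. Thus every point above $a$ equals $\xi\circ g$ for a unique $g\in G$.

Let now $t\in\Zz$ with $\Delta(t)\neq0$, and let $\xi:A\to\overline\Qq$ be a point above $t$. The {\it specialization} of $F$ at $t$ is the field $F_t=\Qq(\xi(z))$. It contains $\xi(A)$, so it is the splitting field of $P(t,Y)$. The rule $\sigma\circ\xi=\xi\circ g$ defines an embedding $\sigma\mapsto g$ of $\Gal(F_t/\Qq)$ into $G$, independent of $\xi$ up to conjugation.

\subsection{The specialization result}

\subsubsection{Notation}
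We write $\Pi(S)$ for the product of the primes in a finite set $S$, and $\pi(x)$ and $\Pi(x)$ for the number and the product of the primes $\leq x$. The sum of the absolute values of the coefficients of $\Delta$ is $\|\Delta\|$.

\subsubsection{Statement}
Keep the data of \S\ref{ssec:basics}. Given $B\geq1$ and a Frobenius data $\mathcal F$ on $S$, let $N_F(B,\mathcal F)$ be the number of distinct fields $F_t$, with $t\in[1,B]$ an integer and $\Delta(t)\neq0$, such that

\smallskip
\noindent
(i) $\Gal(F_t/\Qq)=G$,

\noindent
(ii) each $p\in S$ is unramified in $F_t$, with Frobenius in $\mathcal F_p$,

\noindent
(iii) $|d_{F_t}|\leq\|\Delta\|\,B^{\delta_P}$.

\begin{theorem}\label{thm:spec}
There are constants $p_0\geq2$ and $C>0$, depending only on $P$, such that
$$N_F(B,\mathcal F)\geq C\,\frac{B^{1-1/n}}{(2n)^{|S|}\log B}$$
for every finite set $S$ of primes $>p_0$, every Frobenius data $\mathcal F$ on $S$ and every $B\geq\Pi(p_0)\,\Pi(S)$.
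\end{theorem}

\subsubsection{Proof of theorem \ref{thm:main} from theorem \ref{thm:spec}}
Choose $F$ and $P$ with $\delta_P=\delta(G)$. We may take $P$ in $\Zz[T,Y]$: replacing it by $b^nP(T,Y/b)$ for a suitable integer $b\geq1$ clears the denominators and multiplies $\Delta$ by a constant. Put $p_0(G)=p_0$. Given $\delta>\delta(G)$, pick $\delta'\in\,]\delta(G),\delta[$ and set
$$B=y^{1/\delta'},\qquad x=\log(y)/\delta,\qquad S=\{p \mid p_0<p\leq x\}.$$
Let $y\to\infty$. The prime number theorem, $\log\Pi(x)\sim x$ and $\pi(x)\sim x/\log x$, gives
$$\Pi(p_0)\,\Pi(S)=\Pi(x)=y^{1/\delta+o(1)}\quad\hbox{and}\quad (2n)^{|S|}\leq(2n)^{\pi(x)}=y^{o(1)}.$$
So for large $y$ we have $B\geq\Pi(p_0)\Pi(S)$, and also $\|\Delta\|B^{\delta_P}\leq y$. Theorem \ref{thm:spec} yields
$$N(G,y,\mathcal F)\geq N_F(B,\mathcal F)\geq y^{(1-1/n)/\delta'-o(1)},$$
where the term $o(1)$ does not depend on $\mathcal F$. Since $\delta'<\delta$ and $n\geq2$, this exceeds $y^{(1-1/n)/\delta}$ for large $y$. \qed

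\subsubsection{Remarks}
(a) Taking for $S$ the primes in $]p_0,x]$ and $B=\Pi(x)$ recovers, with our value of $p_0$, the explicit estimate of \cite[theorem 2.3 (a), (b)]{Deb} for unramified conditions. The conditional bound and the upper bound in parts (c) and (d) of that statement play no role in theorem \ref{thm:main} and are not considered here.

(b) The proof allows one more congruence on $t$, to a modulus $b$ prime to $\Pi(p_0)\Pi(S)$. One then requires $B\geq b\,\Pi(p_0)\Pi(S)$, and the lower bound is divided by $b$. Such congruences are the means by which ramification is prescribed in \cite[proposition 4.2]{Deb}.

\section{The determinant}\label{sec:det}

The goal of this section is the following bound, whose point is that the constant does not depend on $E$.

\begin{proposition}\label{prop:repeat}
There is a constant $c$, depending only on $P$, with this property. For every number field $E$ of degree $\leq n$ and every $B\geq2$, there are at most $c\,B^{1/n}\log B$ integers $t\in[1,B]$ such that $P(t,Y)$ has a root in $E$.
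\end{proposition}

The group $G$ is not involved: the proof applies to every absolutely irreducible $P\in\Zz[T,Y]$ that is monic of degree $n$ in $Y$. In this generality the exponent is best possible, as $P=Y^n-T$ shows.

\subsection{An analytic lemma}

\begin{lemma}\label{lem:schwarz}
Let $f_1,\ldots,f_s$ be holomorphic near the closed disc $|t-u|\leq r$, with $|f_i|\leq M_i$ on this disc. If $R\geq1$ and $|t_l-u|\leq r/R$ for $l=1,\ldots,s$, then
$$\bigl|\det\bigl(f_i(t_l)\bigr)\bigr|\leq s!\,M_1\cdots M_s\,R^{-s(s-1)/2}.$$
\end{lemma}

\begin{proof}
The function $\Phi(w)=\det\bigl(f_i(u+w(t_l-u))\bigr)$ is holomorphic near the disc $|w|\leq R$, on which it is bounded by $s!\,M_1\cdots M_s$. Expand each $f_i$ in its Taylor series at $u$. By multilinearity, $\Phi(w)$ is a sum of constant multiples of the terms
$$w^{\mu_1+\cdots+\mu_s}\det\bigl((t_l-u)^{\mu_i}\bigr)\qquad(\mu_1,\ldots,\mu_s\geq0).$$
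Such a term is zero unless the $\mu_i$ are distinct, in which case their sum is at least $s(s-1)/2$. So $\Phi(w)/w^{s(s-1)/2}$ is holomorphic. Its modulus at $w=1$ is at most its maximum on $|w|=R$.
\end{proof}

\subsection{Proof of proposition \ref{prop:repeat}}
By summing over dyadic intervals, it is enough to count the integers $t\in\,]B,2B]$, with $B$ large in terms of $P$.

\subsubsection{Sorting the integers}
As $B$ is large, $\Delta$ has no zero in the half-plane ${\rm Re}(t)>B/3$. Since a half-plane is simply connected, we have there
$$P(t,Y)=(Y-z_1(t))\cdots(Y-z_n(t))$$
with $z_1,\ldots,z_n$ holomorphic. The roots of a monic polynomial are bounded by $1$ plus the largest modulus of its coefficients. So there is an integer $m\geq0$, depending only on $P$, such that $|z_\nu(t)|^j\leq B^m$ for all $\nu$ whenever $|t|\leq3B$ and $0\leq j<n$. Set
$$k=\lceil\log B\rceil,\qquad s=n(k+1),\qquad R=(3e^{2m+1}B)^{1/n},$$
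and cover $]B,2B]$ by $\lceil2R\rceil$ intervals $[u,u+B/(2R)]$ with $B\leq u\leq2B$.

For each integer $t$ to be counted, choose a root $\alpha_t\in E$ of $P(t,Y)$; it is an algebraic integer. For each embedding $\sigma:E\to\Cc$ there is an index $\nu(\sigma)$ such that
$$\sigma(\alpha_t)=z_{\nu(\sigma)}(t).$$
Call the map $\sigma\mapsto\nu(\sigma)$ the {\it type} of $t$. There are at most $n^n$ types. Let $\mathcal T$ be the set of those $t$ that have a given type $\nu$ and lie in a given interval $[u,u+B/(2R)]$. We will show that $|\mathcal T|\leq D(k+n)$.

\subsubsection{Vanishing of the determinants}
Consider the matrix $(t^i\alpha_t^j)$, whose $s$ rows are indexed by the pairs $(i,j)$ with $0\leq i\leq k$ and $0\leq j<n$, and whose columns are indexed by $t\in\mathcal T$. Let $\Theta$ be an $s\times s$ minor, taken on columns $t_1,\ldots,t_s$. It is an algebraic integer of $E$. As the $t_l$ have the same type, for every embedding $\sigma$ we have
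$$\sigma(\Theta)=\det\bigl(f_{ij}(t_l)\bigr)\qquad\hbox{with}\quad f_{ij}(t)=t^i\,z_{\nu(\sigma)}(t)^j.$$
On the disc $|t-u|\leq B/2$ we have $|f_{ij}|\leq(3B)^iB^m$, and the sum of the exponents $i$ over all rows is $sk/2$. Lemma \ref{lem:schwarz} with $r=B/2$ gives
$$|\sigma(\Theta)|\leq s^s\,(3B)^{sk/2}\,B^{ms}\,R^{-s(s-1)/2}.$$
Since $s-1\geq nk$, it follows that
$$|\sigma(\Theta)|^{2/s}\leq s^2B^{2m}\Bigl(\frac{3B}{R^n}\Bigr)^{k}=s^2B^{2m}e^{-(2m+1)k}\leq\frac{s^2}{B}<1$$
for $B$ large. The norm of $\Theta$ is thus a rational integer of absolute value less than $1$, and $\Theta=0$.

\subsubsection{Conclusion}
The matrix has rank less than $s$ (trivially so if $|\mathcal T|<s$). A linear relation between its rows is a non-zero polynomial $Q\in E[T,Y]$, with $\deg_TQ\leq k$ and $\deg_YQ<n$, that vanishes at $(t,\alpha_t)$ for all $t\in\mathcal T$. The polynomial $P$ is absolutely irreducible, and it does not divide $Q$ because $\deg_YP=n$. By B\'ezout's theorem $P$ and $Q$ have at most $D(k+n)$ common zeros, so $|\mathcal T|\leq D(k+n)$.

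Summing over intervals and types, the number of integers counted is at most $\lceil2R\rceil\,n^nD(k+n)$. This is $O(B^{1/n}\log B)$, with a constant depending only on $P$. \qed

\section{Proof of theorem \ref{thm:spec}}\label{sec:proof}

\subsection{First part: many good integers $t$}

\subsubsection{Local stage}\label{sssec:local}
We rely on two classical theorems.

\smallskip
\noindent
- {\it Ostrowski's theorem} \cite[\S9.4]{FJ}: an absolutely irreducible polynomial in $\Zz[T,Y]$ remains absolutely irreducible modulo all large primes.

\smallskip
\noindent
- {\it Weil's bound} \cite[theorem 5.2.3]{Sti}: a function field in one variable, of genus $\gamma$ and with full constant field $\Ff_p$, has at least $p+1-2\gamma\sqrt p$ places of degree $1$.

\smallskip
The next statement is a weak form of the Tchebotarev theorem for function fields. For completeness we prove it, by the usual field crossing argument (see \cite[\S6.4]{FJ}).

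\begin{proposition}\label{prop:local}
There is a constant $p_1$, depending only on $P$, such that for every prime $p>p_1$ and every $g\in G$, at least $p/(2n)$ classes modulo $p$ consist of integers $t$ with the following property: $p\nmid\Delta(t)$, and $p$ is unramified in $F_t$ with Frobenius conjugate to $g$ in $G$.
\end{proposition}

\begin{proof}
Take $p$ so large that, modulo $p$, $\Delta$ is non-zero and $P$ is absolutely irreducible. Put $q=p^n$. Then $A\otimes_{\Zz}\Ff_q$ is a domain. Its fraction field $K$ is the function field of the plane curve $P=0$ over $\Ff_q$, so it has constant field $\Ff_q$ and genus at most $D^2/2$.

Let $\tau$ be the automorphism of $K$ that acts as $g$ on $A$ and as the $p$-th power map on $\Ff_q$. It has order $n$. Its fixed field $L$ therefore has degree $n$ over $\Ff_p(T)$. The constant field of $L$ is $\Ff_p$, whence $K=L\otimes_{\Ff_p}\Ff_q$ by comparing degrees, and $L$ has the same genus as $K$. By Weil's bound, $L$ has at least $p-D^2\sqrt p$ places of degree $1$. At most $n$ of them lie over any one point of $\Pp^1(\Ff_p)$. So the number of $a\in\Ff_p$ with $\Delta(a)\neq0$ that lie under such a place is at least
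$$\frac{p-D^2\sqrt p}{n}-\delta_P-1,$$
which is $\geq p/(2n)$ for $p$ large.

Fix such an $a$, and let $O\subset L$ be the ring of a place of degree $1$ over it. The ring of the unique place of $K$ extending this one is $O\otimes_{\Ff_p}\Ff_q$, and $\tau$ acts on its residue field $\Ff_q$ as the $p$-th power map. This ring contains $T$ and $1/\Delta$, and also $z$, which is integral over $\Ff_p[T]$. The residue map thus gives a point $\eta:A\to\Ff_q\subset\overline\Ff_p$ above $a$ such that
$$\eta(z)^p=\eta(gz).$$

Let $t$ be an integer in the class $a$. As $p\nmid\Delta(t)$, the prime $p$ is unramified in $F_t$. Reduce a point $\xi:A\to F_t$ above $t$ modulo a prime of $F_t$ over $p$, whose Frobenius we denote by $h\in G$. We get a point $\overline\xi:A\to\overline\Ff_p$ above $a$ with $\overline\xi(w)^p=\overline\xi(hw)$ for all $w\in A$. By \S\ref{ssec:basics}, $\eta=\overline\xi\circ\omega$ for some $\omega\in G$. The last display then reads $\overline\xi(h\omega z)=\overline\xi(\omega gz)$, and so $h\omega=\omega g$.
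\end{proof}

\subsubsection{Globalization}\label{sssec:global}
Choose $n$ distinct primes $\ell_g>p_1$, one for each $g\in G$, and let $p_0$ be the largest. Let $S$, $\mathcal F$ and $B$ be as in theorem \ref{thm:spec}, and set $M=\Pi(S)\prod_{g\in G}\ell_g$, so that $M\leq B$.

Apply proposition \ref{prop:local} to each $\ell_g$ with the element $g$, and to each $p\in S$ with some element of $\mathcal F_p$. Call an integer {\it good} if, for each of these primes, it lies in one of the classes so obtained. By the Chinese remainder theorem, the good integers fill at least $M/(2n)^{n+|S|}$ classes modulo $M$. Each class meets $[1,B]$ in at least $\lfloor B/M\rfloor\geq B/(2M)$ integers. Hence the number of good integers in $[1,B]$ is at least
$$\frac{B}{2\,(2n)^{n+|S|}}.$$

Let $t\in[1,B]$ be good. Then $\Delta(t)\neq0$ and (ii) holds by construction. Thanks to the primes $\ell_g$, the conjugates of the subgroup $H=\Gal(F_t/\Qq)$ cover $G$. Their union has at most $1+[G:H](|H|-1)$ elements, so $H=G$ (this is Jordan's lemma), which proves (i). It follows that $P(t,Y)$ is the minimal polynomial of an algebraic integer generating $F_t$. Therefore $d_{F_t}$ divides $\Delta(t)$, which proves (iii).

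\subsection{Second part: many distinct fields $F_t$}
For $t$ good, $F_t$ is a field of degree $n$ containing a root of $P(t,Y)$. By proposition \ref{prop:repeat}, any one field arises from at most $c\,B^{1/n}\log B$ good integers in $[1,B]$. Dividing the count of \S\ref{sssec:global} by this number gives
$$N_F(B,\mathcal F)\geq\frac{1}{2c\,(2n)^n}\cdot\frac{B^{1-1/n}}{(2n)^{|S|}\log B}.$$
This proves theorem \ref{thm:spec}, and with it theorem \ref{thm:main}. \qed

\end{document}
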